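\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{C2}{Corollary 2}
\newtheorem*{C3}{Corollary 3}
\numberwithin{equation}{section}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\F}{\mathbb F}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Multiplication by $h_i$ in the cohomology of the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the mod $2$ Steenrod algebra. In 1981 Davis conjectured that $h_i$ acts faithfully on the cohomology of $A$ in all positive stems below $2^{i-1}-1$, and proved this for stems up to about $2^{i/2}$. We prove it for all positive stems below $2^{i-2}$, which falls short of the conjecture by one in the index $i$. For non-nilpotent classes we prove the conjecture in its whole range. At an odd prime $p$ we obtain a range which is at least $1-1/p$ times the largest possible.
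\end{abstract}

\section{Introduction}

Let $A$ be the mod $p$ Steenrod algebra and write $\Ext^{s,t}$ for $\Ext_A^{s,t}(\F_p,\F_p)$, the $E_2$-term of the Adams spectral sequence for the sphere. We call $t-s$ the stem. Put $q=2p-2$ if $p$ is odd and $q=1$ if $p=2$, so that the standard classes $h_i$ lie in $\Ext^{1,qp^i}$. Since $h_ih_{i-1}=0$, multiplication by $h_i$ has a kernel in stem $qp^{i-1}-1$. For $p=2$, Davis \cite[Conjecture 1.1]{D} conjectured that it has no kernel in any smaller positive stem.

Let $B$ be the sub-Hopf algebra of $A$ dual to $A_*/(\xi_1)$ if $p=2$, and to $A_*/(\xi_1,\tau_0)$ if $p$ is odd.

\begin{T1}
Let $i\geq 2$ and let $a$ be a non-zero element of $\Ext^{s,t}$ with $t-s>0$.
\begin{enumerate}
\item If $t-s<(p-1)qp^{i-2}$, then $h_ia\neq 0$. Moreover,
\[h_{i_r}\cdots h_{i_2}h_{i_1}a\neq 0\]
whenever $i_1\geq i$ and $i_{j+1}\geq i_j+2$ for all $j$.
\item If $t-s<qp^{i-1}$ and the restriction of $a$ to $B$ is non-zero, then $h_ia\neq 0$.
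\end{enumerate}
\end{T1}

The range in (i) is thus at least $1-1/p$ times the largest possible, and the gap of $2$ between successive indices cannot be reduced to $1$. At the prime $2$, part (ii) can be combined with Palmieri's nilpotence theorem \cite{P}, and we obtain

\begin{C2}
Let $p=2$ and let $a$ be a non-zero element of $\Ext^{s,t}$ with $0<t-s<2^{i-1}-1$. Then $h_ia\neq 0$ in each of the following cases: $t-s<2^{i-2}$; or $3t-s<2^i$; or $a$ is not nilpotent.
\end{C2}

We do not prove Davis's conjecture in full. It remains open for nilpotent classes in the stems $2^{i-2}\leq t-s<2^{i-1}-1$. So for any given class $a$, the conjecture is now established for all values of $i$ with at most one exception.

Theorem 1 also describes the cohomology of the subalgebra $A(n)$ generated by $\Sq^1,\Sq^2,\dots,\Sq^{2^n}$, some way past the range in which it agrees with that of $A$.

\begin{C3}
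Let $p=2$ and $n\geq 1$. If $t-s<5\cdot 2^{n-1}$ and $t-s\neq 2^{n+1}$, then restriction induces an isomorphism
\[\Ext^{s,t}\big/\,h_{n+1}\Ext^{s-1,t-2^{n+1}}\cong\Ext^{s,t}_{A(n)}(\F_2,\F_2).\]
\end{C3}

The closest earlier result of which we are aware is Davis's own \cite[Theorem 1.2]{D}. In its simply stated form it says that if $p=2$, $a\neq 0$ and $4\leq t-s\leq 2^j$, then $h_ia\neq 0$ for $i\geq 2j+1$. Theorem 1 requires only $i\geq j+2$ when $t-s<2^j$, so its range has the conjectured order of magnitude. Products in low filtration or in low degree can be read from explicit calculations such as \cite{Lin} and \cite{BR}; we do not use these.

The proof occupies the next section. It uses the classical chain homotopy which shows that inner automorphisms act trivially on homology, applied to conjugation by the total Steenrod power. This gives a statement, Proposition \ref{unstable}, which holds for every unstable module, and hence for the Adams $E_2$-term of every suspension spectrum.

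\section{Proof of Theorem 1}

Our conventions for $A$ and its dual $A_*$ are those of Milnor \cite{M}. When $p=2$ we write $P^k$ for $\Sq^k$ and omit all the $\tau_n$. Thus $P^k$ has degree $qk$ at every prime. The algebra $A_*$ is polynomial on $\xi_1,\xi_2,\dots$ and exterior on $\tau_0,\tau_1,\dots$, with
\[|\xi_n|=q\,\frac{p^n-1}{p-1},\qquad |\tau_n|=2p^n-1.\]
With $\xi_0=1$, the coproduct is
\begin{equation}\label{coprod}
\Delta\xi_n=\sum_{j+e=n}\xi_j^{p^e}\otimes\xi_e,\qquad
\Delta\tau_n=\tau_n\otimes 1+\sum_{j+e=n}\xi_j^{p^e}\otimes\tau_e.
\end{equation}
The element $P^k$ is dual to $\xi_1^k$ with respect to the monomial basis. As $\xi_1$ and $\tau_0$ are primitive, they generate a Hopf ideal, and $B$ is the annihilator of this ideal. We write $\bar A$ and $\bar B$ for the augmentation ideals of $A$ and $B$.

Let $M$ be a graded left $A$-module which is zero in negative degrees. Its reduced bar complex has $C_s(M)=\bar A^{\otimes s}\otimes M$ and
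\begin{align*}
d\big([x_1|\cdots|x_s]m\big)={}&\sum_{j=1}^{s-1}(-1)^j[x_1|\cdots|x_jx_{j+1}|\cdots|x_s]m\\
&+(-1)^s[x_1|\cdots|x_{s-1}]x_sm.
\end{align*}
The group $\Ext_A^{s,t}(M,\F_p)$ is dual to the homology of this complex in homological degree $s$ and internal degree $t$. So a class is non-zero precisely when it takes a non-zero value on some cycle. If $a$ is represented by a cocycle $f$, then $h_ia$ is represented, up to sign, by the cocycle
\begin{equation}\label{product}
[x_0|x_1|\cdots|x_s]m\longmapsto\langle\xi_1^{p^i},x_0\rangle\, f\big([x_1|\cdots|x_s]m\big).
\end{equation}

Let $u$ be a central indeterminate and put
\[c=\sum_{k\geq 0}P^ku^k\in A[[u]].\]
This is a unit, and $c-1\in\bar A[[u]]$. For $x\in\bar A$ write $x^c=cxc^{-1}\in\bar A[[u]]$. We extend pairings and bar symbols multilinearly over $\F_p[[u]]$, and define a linear map $z\mapsto z^c$ from $C_s(M)$ to $C_s(M)[[u]]$ by
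\[\big([x_1|\cdots|x_s]m\big)^c=[x_1^c|\cdots|x_s^c]\,cm.\]

Our first task is to turn a cycle which detects $a$ into one which detects $h_ia$. Define $K:C_s(M)\to C_{s+1}(M)[[u]]$ by
\begin{equation}\label{prism}
K\big([x_1|\cdots|x_s]m\big)=\sum_{j=0}^s(-1)^j[x_1^c|\cdots|x_j^c\,|\,c-1\,|\,x_{j+1}|\cdots|x_s]m.
\end{equation}
This is the usual homotopy attached to an inner automorphism. We include the verification.

\begin{lemma}\label{homotopy}
For every $z\in C_s(M)$ we have $dK(z)+K(dz)=z-z^c$.
\end{lemma}

\begin{proof}
Take $z=[x_1|\cdots|x_s]m$. Since $(xy)^c=x^cy^c$, the terms of $dK(z)$ in which the entry $c-1$ is not multiplied by a neighbour are exactly the terms of $K(dz)$, with opposite signs. The remaining terms add up to
\[\sum_{j=1}^s[x_1^c|\cdots|x_{j-1}^c\,|\,x_j^c(c-1)-(c-1)x_j\,|\,x_{j+1}|\cdots|x_s]m-[x_1^c|\cdots|x_s^c](c-1)m.\]
Now $x_j^cc=cx_j$, so $x_j^c(c-1)-(c-1)x_j=x_j-x_j^c$. Hence the sum over $j$ telescopes to $z-[x_1^c|\cdots|x_s^c]m$, and the whole expression is $z-z^c$.
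\end{proof}

\begin{prop}\label{criterion}
Let $a\in\Ext_A^{s,t}(M,\F_p)$ with $t<qp^i$. Suppose there is a cycle $z\in C_s(M)$ of degree $t$ such that $\langle a,z\rangle\neq 0$ and the coefficient of $u^{p^i}$ in $z^c$ is zero. Then $h_ia\neq 0$.
\end{prop}

\begin{proof}
Let $z'\in C_{s+1}(M)$ be the coefficient of $u^{p^i}$ in $K(z)$. Comparing coefficients of $u^{p^i}$ in Lemma \ref{homotopy} gives $dz'=0$.

Write $z$ as a sum of symbols $[x_1|\cdots|x_s]m$ with homogeneous entries, and evaluate the cocycle (\ref{product}) on $K(z)$. Since $\langle\xi_1^{p^i},c-1\rangle=u^{p^i}$, the terms of (\ref{prism}) with $j=0$ contribute $u^{p^i}\langle a,z\rangle$. The terms with $j\geq 1$ have first entry $x_1^c$. The coefficients of $x_1^c-x_1$ lie in $\bar A^2$, on which the primitive element $\xi_1^{p^i}$ vanishes. Therefore
\[\langle\xi_1^{p^i},x_1^c\rangle=\langle\xi_1^{p^i},x_1\rangle=0,\]
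the last equality holding because $|x_1|\leq t<qp^i$. Thus $\langle h_ia,z'\rangle=\pm\langle a,z\rangle\neq 0$.
\end{proof}

To apply this, we show that $x^c$ is a polynomial in $u$ whose degree is bounded linearly in the degree of $x$. Put
\[\alpha=p+\frac1{p-1},\qquad\beta=2p-2.\]
If $p=2$ then $\alpha=3$ and $\beta=2$. If $p$ is odd then $\alpha<\beta=q$.

\begin{prop}\label{degree}
Let $x\in\bar A$ be homogeneous, and suppose that the coefficient of $u^k$ in $x^c$ is non-zero. Then
\begin{enumerate}
\item $qk\leq\alpha(|x|-1)+\beta$;
\item if $x\in\bar B$, then $qk\leq p(|x|-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\gamma,\bar\gamma:A_*\to\F_p[u]$ by $\gamma(g)=\langle g,c\rangle$ and $\bar\gamma(g)=\langle g,c^{-1}\rangle$. Then $\gamma$ is the algebra homomorphism which sends $\xi_1$ to $u$ and all the other generators to zero. The map $\bar\gamma$ is its convolution inverse, that is, the composite of $\gamma$ with the antipode. So $\bar\gamma$ is also an algebra homomorphism. Both maps preserve degrees if $u$ is given degree $q$. Hence $\bar\gamma(\tau_e)=0$, and $\bar\gamma(\xi_e)$ is a scalar multiple of $u^{(p^e-1)/(p-1)}$.

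The algebra homomorphism
\[\phi=(\gamma\otimes 1\otimes\bar\gamma)(\Delta\otimes 1)\Delta:A_*\longrightarrow A_*[u]\]
satisfies $\langle g,x^c\rangle=\langle\phi(g),x\rangle$ for all $g\in A_*$. From (\ref{coprod}) we get
\begin{align*}
\phi(\xi_n)&=\sum_{j+b+e=n}\gamma(\xi_j)^{p^{b+e}}\,\bar\gamma(\xi_e)\,\xi_b^{p^e},\\
\phi(\tau_n)&=\sum_{j+b=n}\gamma(\xi_j)^{p^b}\,\tau_b.
\end{align*}
In both sums only $j=0$ and $j=1$ contribute. For $n\geq 1$, the terms of the first sum with $b=0$ add up to $\langle\xi_n,cc^{-1}\rangle=0$, so we may discard them.

Call the elements $\xi_b^{p^e}$ $(b\geq 1,\ e\geq 0)$ and $\tau_b$ $(b\geq 0)$ \emph{letters}, and give them weights
\[w(\xi_b^{p^e})=q\Big(p^{b+e}+\frac{p^e-1}{p-1}\Big),\qquad w(\tau_b)=qp^b.\]
The formulas above say that $\phi$ takes each generator of $A_*$ to a linear combination of terms $u^ly$, where $y$ is a letter and $ql\leq w(y)$. By assumption there is a monomial $g\neq 1$ for which $u^k$ occurs in $\langle\phi(g),x\rangle$. As $\phi$ is multiplicative, it follows that there are letters $y_1,\dots,y_r$, with $r\geq 1$, such that
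\begin{equation}\label{word}
\langle y_1\cdots y_r,x\rangle\neq 0\qquad\text{and}\qquad qk\leq w(y_1)+\dots+w(y_r).
\end{equation}
In particular $|y_1|+\dots+|y_r|=|x|$. It remains to compare weights with degrees.

Let $y=\xi_b^{p^e}$, so that $|y|=q(p^e+p^{e+1}+\dots+p^{b+e-1})$. Then $qp^{b+e}\leq p|y|$ and $qp^e\leq|y|$, whence
\begin{equation}\label{short}
w(y)\leq\alpha|y|-\frac q{p-1}.
\end{equation}
If $b\geq 2$ then $p|y|\geq q(p^{b+e}+p^{e+1})$, so that
\[p|y|-w(y)\geq q\Big(p^{e+1}-\frac{p^e-1}{p-1}\Big)\geq p^{e+1}-p^e+1\geq p.\]
Thus
\begin{equation}\label{long}
w(y)\leq p(|y|-1).
\end{equation}
The inequality (\ref{long}) also holds for $y=\tau_b$ with $b\geq 1$, since then $w(y)=2p^{b+1}-2p^b\leq p(2p^b-2)$. Finally, $\tau_0$ has degree $1$ and weight $\beta$.

If $p=2$, then (\ref{word}) and (\ref{short}) give $qk\leq 3|x|-r\leq 3(|x|-1)+2$, which is (i). Let $p$ be odd. Every letter $y\neq\tau_0$ has $w(y)\leq\alpha|y|$, and $\tau_0$ occurs at most once in the non-zero product $y_1\cdots y_r$. If it occurs, then $qk\leq\alpha(|x|-1)+\beta$. If not, then $qk\leq\alpha|x|<\alpha(|x|-1)+\beta$. This proves (i).

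If $x\in\bar B$, then by (\ref{word}) no $y_j$ is $\tau_0$ or a power of $\xi_1$. So (\ref{long}) applies to every $y_j$, and $qk\leq p(|x|-r)\leq p(|x|-1)$. This proves (ii).
\end{proof}

For a class $a$ of bidegree $(s,t)$, set
\[\kappa(a)=\alpha(t-s)+\beta s.\]
This is additive on products, and for $p=2$ it equals $3t-s$.

\begin{prop}\label{unstable}
Let $M$ be an unstable $A$-module and let $a$ be a non-zero element of $\Ext_A^{s,t}(M,\F_p)$. If $\kappa(a)<qp^i$, then $h_ia\neq 0$.
\end{prop}

\begin{proof}
Instability implies that $M$ is zero in negative degrees, and that $P^km=0$ unless $qk\leq(p-1)|m|$. Choose a cycle $z$ of degree $t$ with $\langle a,z\rangle\neq 0$, and write it as a sum of symbols $[x_1|\cdots|x_s]m$ with homogeneous entries. If $u^k$ occurs in $[x_1^c|\cdots|x_s^c]cm$, then by Proposition \ref{degree}(i),
\[qk\leq\sum_{j=1}^s\big(\alpha(|x_j|-1)+\beta\big)+(p-1)|m|\leq\kappa(a)<qp^i.\]
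So $u^{p^i}$ does not occur in $z^c$. Also $t\geq s$, so $t\leq\kappa(a)<qp^i$. Now apply Proposition \ref{criterion}.
\end{proof}

To pass from $\kappa$ to the stem, we use the vanishing theorem of Adams \cite{A} and Liulevicius \cite{Liu}; see \cite[Theorem 3.4.5]{R}.

\begin{prop}[Adams, Liulevicius]\label{vanishing}
We have $\Ext^{s,t}=0$ for $0<t-s<\beta s-3$. If $p=2$ and $s\equiv 0,1\pmod 4$, then $\Ext^{s,t}=0$ for $0<t-s<2s-1$.
\end{prop}

This shows, incidentally, that the bound $qp^i$ in Proposition \ref{unstable} cannot be raised when $p$ is odd or $i\geq 3$. Indeed, let $v\in\Ext^{1,1}$ be the class of the Bockstein and let $n=qp^i/\beta$. Then $v^n\neq 0$ and $\kappa(v^n)=qp^i$. But $h_iv^n$ lies in stem $qp^i-1$ and filtration $n+1$, so it is zero by Proposition \ref{vanishing}.

\medskip
\noindent{\it Proof of Theorem 1.}

(i) By Proposition \ref{vanishing} we have $\beta s\leq t-s+3$. Note that $\alpha+1=p^2/(p-1)\geq 4$. As $t-s\leq(p-1)qp^{i-2}-1$, we get
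\[\kappa(a)\leq\frac{p^2}{p-1}(t-s)+3\leq qp^i-\frac{p^2}{p-1}+3<qp^i.\]
Proposition \ref{unstable} with $M=\F_p$ gives $h_{i_1}a\neq 0$ for every $i_1\geq i$.

For the longer products, suppose that $a'$ is any class with $\kappa(a')<qp^j$. Since $\kappa(h_j)=\alpha qp^j+\beta-\alpha$, we have
\[\kappa(h_ja')<\frac{qp^{j+2}}{p-1}+\beta-\alpha\leq qp^{j+2}.\]
The last inequality holds for $p=2$ because $\beta-\alpha=-1$. For odd $p$ it holds because $\beta-\alpha<q$ and $p-1\geq 2$. So we may apply Proposition \ref{unstable} to the factors $h_{i_1},\dots,h_{i_r}$ in turn.

(ii) Restriction to $B$ is dual to the map on homology induced by the inclusions $\bar B^{\otimes s}\subset\bar A^{\otimes s}$. Hence there is a cycle $z\in\bar B^{\otimes s}$ of degree $t$ with $\langle a,z\rangle\neq 0$. If $u^k$ occurs in $z^c$, then Proposition \ref{degree}(ii) gives
\[qk\leq p(t-s)<qp^i.\]
So $u^{p^i}$ does not occur in $z^c$. As $\bar B$ is zero in degree $1$, we have $t\geq 2s$, and therefore $t\leq 2(t-s)<qp^i$. Thus $h_ia\neq 0$ by Proposition \ref{criterion}.\qed

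\medskip
\noindent{\it Proof of Corollary 2.}

The first case is Theorem 1(i) and the second is Proposition \ref{unstable}.

For the third, let $E(m)$, for $m\geq 0$, be the sub-Hopf algebra of $A$ dual to
\[A_*/\big(\xi_1,\dots,\xi_m,\ \xi_{m+1}^{2^{m+1}},\ \xi_{m+2}^{2^{m+1}},\dots\big).\]
These are the maximal elementary sub-Hopf algebras of $A$. By Palmieri's theorem \cite{P}, a class in the cohomology of $A$ which restricts to zero on every $E(m)$ is nilpotent.

Suppose that $a$ is not nilpotent, so that its restriction to some $E(m)$ is non-zero. The algebra $E(0)$ is exterior on the Milnor primitives. Its cohomology is therefore a polynomial ring, in which $h_0$ restricts to a generator. By Proposition \ref{vanishing}, $a$ is killed by a power of $h_0$, since it lies in a positive stem. So $a$ restricts to zero on $E(0)$, and we must have $m\geq 1$. Then $E(m)\subset B$, and Theorem 1(ii) applies.\qed

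\medskip
\noindent{\it Proof of Corollary 3.}

In degrees below $3\cdot 2^n$, the module $A\otimes_{A(n)}\F_2$ has a basis consisting of the images of $1$ and $\Sq^{2^{n+1}}$. Let $I$ be its submodule of elements of positive degree, and $I'$ its submodule of elements of degree at least $3\cdot 2^n$. By change of rings there is a long exact sequence
\[\cdots\stackrel{\delta}{\to}\Ext^{s,t}\to\Ext^{s,t}_{A(n)}(\F_2,\F_2)\to\Ext_A^{s,t}(I,\F_2)\stackrel{\delta}{\to}\Ext^{s+1,t}\to\cdots.\]
For $t-s<3\cdot 2^n$ we have $\Ext_A^{s,t}(I',\F_2)=0$, so the map
\[\Ext^{s,t-2^{n+1}}=\Ext_A^{s,t}(I/I',\F_2)\longrightarrow\Ext_A^{s,t}(I,\F_2)\]
is onto. Its composite with $\delta$ is multiplication by $h_{n+1}$.

Now let $t-s<5\cdot 2^{n-1}$ with $t-s\neq 2^{n+1}$. The stem $t-s-2^{n+1}$ is either negative, or positive and less than $2^{n-1}$. In the first case the source of the composite is zero. In the second the composite is injective by Theorem 1(i). In both cases $\delta$ is injective on $\Ext_A^{s,t}(I,\F_2)$, so restriction is onto. Its kernel is $\delta\,\Ext_A^{s-1,t}(I,\F_2)$, and this equals $h_{n+1}\Ext^{s-1,t-2^{n+1}}$ because $t-s+1<3\cdot 2^n$.\qed

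\end{document}
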